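\documentclass[pra,aps,twocolumn,floatfix,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The longest storage time attainable by natural error suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A static coupling $J$ between two qubits is known to lengthen the
$T_2$ time by the factor $R=1+(J\tau_0)^2$, where $\tau_0$ is the
correlation time of the dephasing field. We show that static two-body
couplings among $n$ qubits, with the same energy cost per error,
lengthen it by a factor of order $nR$ once $n$ exceeds a constant times
$R^2$, and that this order is optimal. The memory needs no measurement,
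reset, pulse or cold reservoir. The factor $n$ survives for white
noise, against which an energy gap gives no protection. For such noise
we also show that error correction at a fixed interval, with $n$ qubits
and no reset, lasts at best for a number of rounds of order $n/\ln n$;
the previous upper bound was $O(n^3)$. A large static memory therefore
outlasts every such active scheme. The results are asymptotic in $n$.
They are proved for the second-order master equation, which is exact
for white noise.
\end{abstract}

\maketitle

%\section{Introduction}

In many physical qubits the phase is lost long before the populations
relax, so that dephasing sets the time for which quantum information
can be stored. Quantum error correction \cite{Shor} can extend this
time, but it calls for repeated logic operations and a supply of fresh
ancillas. A decoherence-free subspace \cite{DFS} needs neither, but it
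is of no help when each qubit sees its own fluctuating field.

Natural error suppression \cite{Barnes,Bacon} relies instead on a
static Hamiltonian under which errors cost energy. Yamaguchi and
Yamamoto \cite{YY} applied it to fields with correlation time $\tau_0$.
They found that two coupled qubits, for which a phase error costs the
energy $J$, have a $T_2$ time longer than the bare value $T_2^0$ by
\begin{equation}
 R=1+(J\tau_0)^2 .
\end{equation}
Energy penalties have since been analyzed for general codes and baths
\cite{JFS,BFZ,Marvian}, and an exchange gap has been used to protect
whole spin ensembles \cite{Rey,Kurucz,Fukumori}. All these schemes rely
on the noise being weaker at the gap frequency than at zero frequency.
They gain nothing against white noise.

What additional qubits can achieve without being reset has been studied
separately. Under depolarizing noise, $n$ qubits allow a storage time
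of order $\ln n$ at most \cite{ABIN}, and Pastawski {\em et al.}\
attained this with a static many-body Hamiltonian \cite{PKSC}. They
remarked that dephasing, which leaves stored ancillas intact, might
allow a linear time by error correction. For dephasing, Ben-Or,
Gottesman and Hassidim \cite{BGH} showed that a circuit can run for
$n^b$ steps for any $b<1$, and cannot hold a qubit for more than
$O(n^3)$ steps. We know of no later improvement of this upper bound.
The bounds of Refs.~\cite{Fawzi,Bharti} permit a time exponential in
$n$, and that of Ref.~\cite{Baumann} requires a depolarizing component.

In this paper we determine the optimal storage time up to a constant
factor. It is $nRT_2^0$, and it is reached by an explicit static
Hamiltonian with two-body couplings. We then show that periodic error
correction falls short of linear growth by a factor of order $\ln n$.

%\section{Natural error suppression with n qubits}
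%\subsection{Noise model and storage time}

We take $T_1$ to be infinite and work in the frame rotating at the
qubit frequency, in which the couplings are static. The Pauli matrices
of qubit $i$ are $X_i,Y_i,Z_i$. The noise is $\sum_ib_i(t)Z_i$, where
the fields $b_i$ are independent, Gaussian and exponentially
correlated, with spectral density
\begin{equation}
 \Gamma(\omega)=\frac{\Gamma_0}{1+\omega^2\tau_0^2},
 \qquad \Gamma_0=\frac{1}{2T_2^0}.
\end{equation}
We write $\Gamma_J=\Gamma(J)=\Gamma_0/R$. The Hamiltonian consists of a
static part $H_{\rm gap}$ and a part $H_{\rm w}$ that is slow on the
scale of $\tau_0$. Let $Z_{i\omega}$ be the component of $Z_i$ that
raises the eigenvalue of $H_{\rm gap}$ by $\omega$, so that
$\sum_\omega Z_{i\omega}^\dagger Z_{i\omega}=1$. We say that an error
costs at most $J$ if $Z_{i\omega}=0$ for $|\omega|>J$.

As in Ref.~\cite{YY}, we keep the fields to second order and drop terms
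that oscillate at the gap frequencies. In the interaction picture of
$H_{\rm gap}$, an observable $O$ then obeys
\begin{align}
 \frac{{\rm d}\av{O}}{{\rm d}t}&=\av{i[H_{\rm w},O]+\cK O},
 \label{eq:master}\\
 \cK O&=i[H_{\rm L},O]+\sum_{i,\omega}\Gamma(\omega)
 Z_{i\omega}^\dagger OZ_{i\omega}\nonumber\\
 &\quad-\tfrac12\sum_{i,\omega}\Gamma(\omega)
 \{Z_{i\omega}^\dagger Z_{i\omega},O\}.\nonumber
\end{align}
The Lamb shift $H_{\rm L}$ is a sum of the operators
$Z_{i\omega}^\dagger Z_{i\omega}$ with real coefficients of modulus at
most $\Gamma_0$. Equation (\ref{eq:master}) is the standard weak-noise
limit \cite{Davies,Avron}, in which $\Gamma_0\to0$ at fixed $n$, $J$,
$\tau_0$ and $H_{\rm w}/\Gamma_0$. For $H_{\rm gap}=0$ we have
$\cK=\Gamma_0\cD$, where
\begin{equation}
 \cD O=\sum_i(Z_iOZ_i-O).
\end{equation}
In that form the equation is exact for white noise and any
$H_{\rm w}$. We make no further approximation.

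Let $F(t)$ be the entanglement fidelity of a qubit that is encoded at
time zero and decoded at time $t$, both operations being ideal. The
storage time $T$ is the time up to which $F\ge0.9$. For a simple
exponential phase decay, $T=T_2\ln(5/4)$. We shall prove that there are
absolute constants $C_0$ and $C_1$ such that, for all $n\ge C_0R^2$ and
$t\ge0$, the memory described below has
\begin{equation}
 1-F(t)\le\frac{C_1}{n}\left(1+\frac{t}{RT_2^0}\right).
 \label{eq:lower}
\end{equation}
Conversely, for every encoding and decoding, every $H_{\rm gap}$ with
error cost at most $J$, and every $H_{\rm w}$, even a time-dependent
many-body one,
\begin{equation}
 T\le3nRT_2^0 .
 \label{eq:upper}
\end{equation}

%\subsection{Phase-flip code}

The memory has an odd number $N$ of storage qubits and two auxiliary
qubits $u$ and $v$. Thus $n=N+2$; if $n$ is even, one qubit is left
idle. Let $\mathbf S=(S_x,S_y,S_z)$ be the total spin of the storage
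qubits, with $\mathbf S^2=\hat S(\hat S+1)$. The eigenvalues $\mu$ of
$S_x$ are half-odd integers and never vanish. Let $\Theta$ project onto
$\mu>0$. The logical operators are those of the phase-flip repetition
code with majority decoding,
\begin{equation}
 \bar X=2\Theta-1,\qquad \bar Z=Z_1Z_2\cdots Z_N .
\end{equation}
The code words, however, are chosen close to the fully polarized state,
which the noise does not disturb:
\begin{equation}
 \ket{+}_L\propto\Theta S_x^2\ket{0\cdots0},\qquad
 \ket{-}_L=\bar Z\ket{+}_L .
 \label{eq:code}
\end{equation}
The auxiliary qubits start in $\ket{00}$.

%\subsection{Error suppression Hamiltonian}

With $n_u=(1-Z_u)/2$ and $n_v=(1-Z_v)/2$, the Hamiltonian is the sum of
the two commuting terms
\begin{align}
 H_{\rm gap}&=-\frac{J}{N}\,\mathbf S^2,\\
 H_{\rm w}&=\Omega\big[-S_z+x\sqrt{aN}\,X_u\nonumber\\
 &\qquad+x^2(n_v+S_xX_v)+x^5(1-n_u)n_v\big].
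 \label{eq:Hw}
\end{align}
Here $a$ is a large absolute constant, while $x$ and $\Omega/\Gamma_0$
are fixed powers of $N$ given in Eq.~(\ref{eq:param}). Every term acts
on at most two qubits. The term $H_{\rm gap}$ is the exchange gap of
Ref.~\cite{Rey}. Since $Z_i$ changes $\hat S$ by at most one, an error
costs at most $J$. For white noise we set $J=0$, and the only couplings
left are those of each qubit to $v$.

The auxiliary qubits act as mediators, in the manner of perturbative
gadgets \cite{gadgets}. We verify below that they replace $H_{\rm w}$
by
\begin{equation}
 H_{\rm eff}=\Omega(V-S_z),\qquad V=aN/S_x^2 .
 \label{eq:Heff}
\end{equation}

The following picture motivates this choice and is not part of the
proof. Near full polarization the collective spin is an oscillator with
coordinate $S_x$. Dephasing damps the oscillator by scattering its
quanta into multiplets of lower total spin. This damping degrades cat
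states of an ensemble \cite{Qin,Mok}, as photon loss degrades the cat
qubit \cite{Mirrahimi}. Our $\bar Z$, however, counts the scattered
quanta too and is conserved, so only the sign of $S_x$ needs
protection. The potential $V$ is that of the singular oscillator
\cite{Calogero}, and it separates the two signs with a bounded mean
number of quanta. The damping keeps the oscillator cold at the cost of
a bounded number of spin flips per time $RT_2^0$, and there are $N$
spins to use up.

%\subsection{Suppression of phase errors}

We first prove Eq.~(\ref{eq:lower}) with $H_{\rm eff}$ in place of
$H_{\rm w}$. The letter $C$ denotes absolute constants, independent of
$a$, whose value may change from line to line. We choose $a$ large
first and $C_0$ afterwards. Thus $N$ is as large as we please in terms
of $a$, and $\Gamma_0\le\sqrt N\,\Gamma_J$. Define the commuting
operators
\begin{align}
 h&=\hat S+\tfrac12-S_z+V,\nonumber\\
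 W&=h^2+N/2-\hat S,\nonumber\\
 \Phi&=\max(0,\,1-4W/N).
\end{align}
Here $h\ge V+\frac12$ is the energy of the oscillator, and $\Phi$ is
near one as long as the oscillator is cold and few spins have been
used. These operators are permutation invariant, and $\cK$ preserves
permutation invariance. Such operators act within each spin multiplet,
and identically on multiplets of equal spin. We may therefore work in a
single multiplet, of spin $S$ and dimension at most $N+1$.

Our first aim is to show that, in every normalized eigenvector $\psi$
of $h$ in the multiplet,
\begin{equation}
 \av{\cK\Phi}\ge-Ca^2\,\Gamma_J/N .
 \label{eq:drift}
\end{equation}
Let $E$, $W_0$ and $\Phi_0$ be the eigenvalues of $h$, $W$ and $\Phi$.
If $\Phi_0=0$, only the nonnegative terms
$Z_{i\omega}^\dagger\Phi Z_{i\omega}$ contribute and there is nothing
to prove. Otherwise
\begin{equation}
 \tfrac12\le E<\tfrac12\sqrt N,\qquad S>N/4 .
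 \label{eq:range}
\end{equation}
Put $L=S+\frac12$ and $V_\mu=aN/\mu^2$. In the eigenbasis of $S_x$,
with suitable phases, the eigenvalue equation reads
\begin{gather}
 \kappa_{\mu+1/2}\psi_{\mu+1}+\kappa_{\mu-1/2}\psi_{\mu-1}
 =w_\mu\psi_\mu,\label{eq:eigen}\\
 \kappa_\nu=\tfrac12\sqrt{L^2-\nu^2},\qquad w_\mu=L-E+V_\mu .\nonumber
\end{gather}
Since $(L-S_z)\psi=(E-V)\psi$, we also have
\begin{align}
 \av{S_x^2+S_y^2}&=2L\av{E-V}-\av{(E-V)^2}-\tfrac14\nonumber\\
 &\le2LE .
 \label{eq:transverse}
\end{align}

We need to know how far $\psi$ penetrates the barrier. Write
$c_\nu=\kappa_\nu\,{\rm Re}\,\psi_{\nu-1/2}^*\psi_{\nu+1/2}$. For any
real function $g$ of $S_x$, Eq.~(\ref{eq:eigen}) gives the familiar
localization identity
\begin{equation}
 \av{g(h-E)g}=\sum_\nu c_\nu\,(g_{\nu+1/2}-g_{\nu-1/2})^2 .
\end{equation}
Take $g=V^{p/2}$ with an integer $p\ge0$. Neighboring values of $|\mu|$
differ by a factor of at most three. Hence the squared difference is at
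most a $p$-dependent constant times $V_\mu^p/\mu^2$, evaluated at
either end of the link. Using $\kappa_\nu\le N$ and $N/\mu^2=V_\mu/a$,
we obtain
\begin{equation}
 \av{V^{p/2}(h-E)V^{p/2}}\le\frac{C(p)}{a}\av{V^{p+1}} .
 \label{eq:local}
\end{equation}
The left side is at least $\av{V^{p+1}}-E\av{V^p}$. Therefore, for
$a\ge2C(p)$,
\begin{equation}
 \av{V^{p+1}}\le2E\av{V^p}.
 \label{eq:moment}
\end{equation}
This holds for every eigenvector, whether or not
Eq.~(\ref{eq:range}) is satisfied.

The resulting bound $\av{V^2}\le4E^2$ is too weak by a factor $E$. We
gain this factor from a virial identity. Multiply the conjugate of
Eq.~(\ref{eq:eigen}) by
$(\kappa_{\mu+1/2}\psi_{\mu+1}-\kappa_{\mu-1/2}\psi_{\mu-1})/w_\mu$ and
take the real part:
\begin{equation*}
 \frac{\kappa_{\mu+1/2}^2|\psi_{\mu+1}|^2
 -\kappa_{\mu-1/2}^2|\psi_{\mu-1}|^2}{w_\mu}
 =c_{\mu+1/2}-c_{\mu-1/2}.
\end{equation*}
Summed over $\frac32\le\mu\le S$, the right side gives $-c_1$, because
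$\kappa_L=0$. On the left we collect the coefficient of each
$|\psi_\mu|^2$, and use $\kappa_{\mu-1/2}^2=\kappa_{\mu+1/2}^2+\mu/2$
and $w_\mu\ge L/2$. The terms with $\mu=\frac12,\frac32$ have a
favorable sign and may be dropped. This leaves
\begin{equation}
 \sum_{\mu\ge5/2}|\psi_\mu|^2\kappa_{\mu+1/2}^2
 \frac{V_{\mu-1}-V_{\mu+1}}{w_{\mu-1}w_{\mu+1}}
 \le\frac{\av{|S_x|}}{L}+c_1 .
 \label{eq:virial}
\end{equation}
By Eq.~(\ref{eq:transverse}), $\av{|S_x|}\le\sqrt{2LE}$. By
Eq.~(\ref{eq:moment}), $c_1\le CN\av{V^3}/(aN)^3\le CE^3/N^2$. The
right side of Eq.~(\ref{eq:virial}) is thus at most $C\sqrt{E/N}$.

All terms on the left side are nonnegative. Where $1\le V_\mu\le4E$ and
$\mu>0$, we have $\frac52\le\mu\le\sqrt{aN}$, and so
\begin{gather*}
 \kappa_{\mu+1/2}^2\ge L^2/8,\qquad w_{\mu\pm1}\le2L,\\
 V_{\mu-1}-V_{\mu+1}\ge4V_\mu^{3/2}/\sqrt{aN}.
\end{gather*}
Negative $\mu$ are treated in the same way, and the region $V<1$
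contributes at most one to $\av{V^{3/2}}$. It follows that the region
$V\le4E$ contributes at most $C\sqrt{aE}$ to $\av{V^{3/2}}$, and hence
at most $C\sqrt a\,E$ to $\av{V^2}$. The region $V>4E$ contributes at
most $\av{V^3}/(4E)\le\av{V^2}/2$ to $\av{V^2}$. We conclude that
\begin{equation}
 \av{V^2}\le C\sqrt a\,E,\qquad \av{V^3}\le C\sqrt a\,E^2 .
 \label{eq:key}
\end{equation}

We can now weigh heating against cooling. Let $P_{S'}$ project onto
total spin $S'$, and for permutation-invariant $O$ put
\begin{equation}
 G_{S'}(O)=\sum_{i=1}^N\av{Z_iP_{S'}OZ_i},\qquad G=\sum_{S'}G_{S'} .
\end{equation}
Only $S'=S,S\pm1$ occur. The commutator $[\mathbf S^2,Z_i]$ equals
$2i(X_iS_y'-Y_iS_x')$, where the primes omit qubit $i$. Its action on
$\psi$ has squared norm at most $CLE$, by Eq.~(\ref{eq:transverse}). A
change of $S$ changes $\mathbf S^2$ by at least $2S$. Therefore
\begin{equation}
 G_{S+1}(1)+G_{S-1}(1)\le\frac{CNLE}{S^2}\le CE .
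 \label{eq:jumps}
\end{equation}
The cooling comes from the relations
\begin{gather*}
 \hat S-S\le[\mathbf S^2-S(S+1)]/(2L),\\
 \cD\mathbf S^2=2N-4(S_x^2+S_y^2).
\end{gather*}
Together with Eqs.~(\ref{eq:range}) and (\ref{eq:transverse}) they give
\begin{equation}
 G(\hat S-S)\le-4E+4\av{V}+8\av{V^2}/N+C .
\end{equation}
The heating comes from $V$. The operator $Z_i$ lowers $\mu$ by one for
$N/2+\mu$ of the qubits and raises it by one for the others. Hence
\begin{align}
 (\cD V)_\mu&=\tfrac N2(V_{\mu+1}+V_{\mu-1}-2V_\mu)
 +\mu(V_{\mu-1}-V_{\mu+1})\nonumber\\
 &\le C(V_\mu^2/a+V_\mu).
\end{align}
We add the last two bounds, and use $V\le a+V^2/a$ and
Eq.~(\ref{eq:key}), to find
\begin{equation}
 G(h-E)\le-(4-Ca^{-1/2})E+Ca .
\end{equation}
For the second moment, note that $(h-E)Z_i\psi=[\hat S+V,Z_i]\psi$ and
$N(V_{\mu\pm1}-V_\mu)^2\le CV_\mu^3/a$. With Eq.~(\ref{eq:jumps}) this
yields
\begin{equation}
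 G\big((h-E)^2\big)\le CE+C\av{V^3}/a .
\end{equation}
Since $W-W_0=2E(h-E)+(h-E)^2+S-\hat S$, we arrive at
\begin{equation}
 G(W-W_0)\le-(8-Ca^{-1/2})E^2+CaE .
 \label{eq:GW}
\end{equation}

It remains to insert the rates. Transitions to $S-1$ have the rate
$\gamma=\Gamma(2JS/N)$, which lies between $\Gamma_J$ and $4\Gamma_J$.
Transitions to $S+1$ have a rate $\gamma'$ with
$|\gamma'-\gamma|\le8\gamma/N$. Those that preserve $S$ have the
unsuppressed rate $\Gamma_0$. The Lamb shift does not contribute in an
eigenvector of $\Phi$, and so
\begin{align}
 \av{\cK\Phi}&=\gamma\,G(\Phi-\Phi_0)
 +(\gamma'-\gamma)\,G_{S+1}(\Phi-\Phi_0)\nonumber\\
 &\quad+(\Gamma_0-\gamma)\,G_S(\Phi-\Phi_0).
 \label{eq:three}
\end{align}
In the first term we use $\Phi-\Phi_0\ge-4(W-W_0)/N$ and
Eq.~(\ref{eq:GW}). The second is at least $-C\gamma E/N$, by
Eq.~(\ref{eq:jumps}). In the third we use
$|\Phi-\Phi_0|\le4|h-E|/\sqrt N$, which holds at fixed $S$. By the
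Wigner--Eckart theorem, $P_SZ_iP_S$ is $S_z$ times an operator of norm
at most $1/S$ on the label of the multiplet. Moreover
$S_z\psi=(L-E+V)\psi$ and $|h-E|\le(h-E)+2E$. Equations
(\ref{eq:local}) and (\ref{eq:key}) then give
\begin{equation}
 G_S(|h-E|)\le\frac{N}{S^2}\av{V\,|h-E|\,V}
 \le\frac{C\sqrt a\,E^2}{N}.
\end{equation}
Collecting the three terms, we obtain
\begin{equation}
 \frac N\gamma\av{\cK\Phi}\ge
 \Big(32-\frac{C}{\sqrt a}-\frac{C\sqrt a\,R}{\sqrt N}\Big)E^2-CaE .
\end{equation}
For large $a$ and $C_0$ the bracket exceeds one. Minimizing over $E$
proves Eq.~(\ref{eq:drift}).

The same bound holds for approximate eigenvectors. Suppose that
$\|\psi\|=1$, that $E$ is an eigenvalue, and that
$\|(h-E)\psi\|\le\epsilon\le1$. Then $(\Phi-\Phi_0)\psi$ and
$|h-E|\psi$ also have norm at most $\epsilon$. The derivation used the
vanishing of these three vectors a fixed number of times, and it used
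Eqs.~(\ref{eq:local}) and (\ref{eq:moment}) only for $p\le2$. All
operators and coefficients in it are bounded by fixed powers of $N$,
since $\|h\|\le N^2$. Each inequality thus acquires an additive error
of at most $\epsilon$ times a fixed power of $N$. Consequently there is
an absolute integer $k\ge1$, independent of $a$, such that
Eq.~(\ref{eq:drift}) holds whenever $\epsilon\le N^{-k}$. We now fix
\begin{equation}
 \Omega=N^{k+9}\Gamma_0,\qquad x=N^{k+13},
 \label{eq:param}
\end{equation}
and we take $a\ge9$ large enough for Eq.~(\ref{eq:moment}) to hold for
all $p\le4k+52$.

Next we show that a cold oscillator keeps the sign of $S_x$. Let $Q$
project onto $|\mu|\le\frac32$, where $V\ge4aN/9$. For an eigenvector
with $E\le2\sqrt N$, iterating Eq.~(\ref{eq:moment}) gives
$\|Q\psi\|^2\le N^{-p/2}$ with $p=4k+52$. On the span of all such
eigenvectors in a multiplet, $Q$ therefore has norm at most
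$\zeta=N^{-k-12}$. In particular $\|Q\Phi\|\le\zeta$. If an operator
$B$ changes $\mu$ by at most two, then
$[B,\Theta]=Q[B,\Theta]Q$. This applies to $S_z$ and to each of the
$O(N^2)$ operators $Z_{i\omega}$ and
$Z_{i\omega}^\dagger Z_{i\omega}$. For
\begin{equation}
 \Psi=\Theta\Phi\Theta\le\Theta
\end{equation}
it follows that
\begin{align}
 \|[h,\Psi]\|&\le CN\zeta,\nonumber\\
 \|\cK\Psi-\Theta(\cK\Phi)\Theta\|&\le CN^2\Gamma_0\zeta .
 \label{eq:sign}
\end{align}

To pass from eigenvectors to arbitrary states, cut the spectrum of $h$
in each multiplet at every gap larger than $N^{-k-4}$. The resulting
clusters have width at most $N^{-k-3}$. Let $\phi$ be a unit vector in
a cluster whose lowest eigenvalue is $E$. We claim that
\begin{equation}
 \bra{\phi}\cK\Psi\ket{\phi}\ge-Ca^2\,\Gamma_J/N .
 \label{eq:cluster}
\end{equation}
By Eq.~(\ref{eq:sign}) it is enough to bound the expectation of
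$\cK\Phi$ in $\Theta\phi$. Suppose first that $E\le\sqrt N$. Then
$\|(h-E)\Theta\phi\|\le2N^{-k-3}$. If $\|\Theta\phi\|\ge N^{-2}$,
Eq.~(\ref{eq:drift}) applies to the normalized vector. If not, the
general bound $\|\cK O\|\le CN\Gamma_0\|O\|$ suffices. Suppose next
that $E>\sqrt N$. An eigenvector $\psi'$ in the support of $\Phi$ has
energy $E'<\frac12\sqrt N$ and satisfies
$\|(h-E')\Theta\psi'\|\le N\zeta$. The overlap of $\Theta\psi'$ with
$\phi$ is then at most $2\sqrt N\zeta$. Hence
$\|\Phi\Theta\phi\|\le CN\zeta$, and the terms of $\cK\Phi$ that can be
negative contribute at most $CN^2\Gamma_0\zeta$ in modulus. This proves
the claim.

Now write $\cK\Psi=O_{\rm d}+i[h,A]$, where $O_{\rm d}$ contains the
matrix elements within clusters and $A$ has only elements between
different clusters. Dividing by the energy differences and using the
Hilbert--Schmidt norm in a multiplet, we get
$\|A\|\le N^{k+6}\Gamma_0=\Omega/N^3$. Permutation-invariant operators
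commute with $\hat S$, so $H_{\rm eff}$ acts on them as $\Omega h$. In
any state, therefore,
\begin{align}
 \frac{\rm d}{{\rm d}t}\av{\Psi-A/\Omega}
 &=\av{i\Omega[h,\Psi]+O_{\rm d}-\cK A/\Omega}\nonumber\\
 &\ge-Ca^2\,\Gamma_J/N ,
 \label{eq:rate}
\end{align}
by Eqs.~(\ref{eq:sign}) and (\ref{eq:cluster}).

The code word $\ket{+}_L$ starts cold. Indeed, the vector
$\Theta S_x^2\ket{0\cdots0}$ has norm between $N/\sqrt{32}$ and $CN$,
and $V$ maps it to a vector of norm at most $aN$. Furthermore,
$S_x^2\ket{0\cdots0}$ has at most two flipped spins, and
$\|[S_z,\Theta]S_x^2\|\le N$. Thus $\|h\ket{+}_L\|\le Ca$. Since
$S=N/2$, the initial value of $\av{\Psi}$ is at least $1-Ca^2/N$.
Integrating Eq.~(\ref{eq:rate}) gives
\begin{equation}
 \av{\Theta}_t\ge\av{\Psi}_t\ge1-Ca^2(1+\Gamma_Jt)/N .
 \label{eq:theta}
\end{equation}
The operator $\bar Z$ commutes with $H_{\rm eff}$ and with every
$Z_{i\omega}$. The channel on the qubit defined by $\bar X$ and
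$\bar Z$ therefore preserves both eigenstates of $\bar Z$, and
multiplies the coherence between them by some number $\lambda$. Its
entanglement fidelity is $(1+{\rm Re}\,\lambda)/2=\av{\Theta}_t$. This
proves Eq.~(\ref{eq:lower}) for $H_{\rm eff}$.

We now restore the auxiliary qubits. For $S_x=\mu$, let $m_\mu$ be the
$4\times4$ matrix formed by the last three terms in the bracket of
Eq.~(\ref{eq:Hw}). In the basis $\ket{n_un_v}$ put
\begin{gather*}
 \chi_\mu=\ket{00}+\frac{\sqrt{aN}}{x\mu^2}
 \big(\ket{10}-\mu\ket{11}\big)+y_\mu\ket{01},\\
 y_\mu=\frac{aN/\mu-x^2\mu}{x^2+x^5}.
\end{gather*}
Direct multiplication gives
\begin{equation}
 m_\mu\chi_\mu=(V_\mu+x^2\mu y_\mu)\ket{00}
 +x\sqrt{aN}\,y_\mu\ket{11}.
\end{equation}
Hence $\|\chi_\mu-\ket{00}\|\le C\sqrt{aN}/x$ and
$\|(m_\mu-V_\mu)\chi_\mu\|\le CN^2/x$. Let $U$ be the linear map that
appends $\chi_\mu$ to each state with $S_x=\mu$, and let $U_0$ append
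$\ket{00}$. Then
\begin{align}
 \|U-U_0\|&\le C\sqrt{aN}/x,\nonumber\\
 \|H_{\rm w}U-UH_{\rm eff}\|&\le C\Omega N^2/x .
\end{align}
Appending $\ket{00}$ commutes with the noise, including the noise on
$u$ and $v$. So if $\rho(t)$ evolves under $H_{\rm eff}$ and the noise,
$U\rho(t)U^\dagger$ solves the full master equation up to a term of
trace norm at most $C\Omega N^2/x$. The evolution contracts the trace
norm, also in the presence of a reference qubit. The true state thus
differs from $U_0\rho(t)U_0^\dagger$ by at most
$C(1+\Omega t)N^2/x\le C(1+\Gamma_Jt)/N$. The proof of
Eq.~(\ref{eq:lower}) is complete.

%\subsection{Limit on the storage time}

The converse, Eq.~(\ref{eq:upper}), rests on counting entropy, as in
Refs.~\cite{ABIN,BGH}. For positive operators, not necessarily
normalized, define
\begin{align*}
 \cS(\rho)&=-\Tr\,\rho\ln\rho,\\
 D(\sigma\|\rho)&=\Tr(\sigma\ln\sigma-\sigma\ln\rho-\sigma+\rho)\ge0 .
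\end{align*}
Let $\cE_i\rho=(\rho+Z_i\rho Z_i)/2$ dephase qubit $i$ completely, and
let $\cE=\cE_1\cdots\cE_n$. The channel $\cN=e^{\theta\cD}$ applies
each $\cE_i$ independently with probability $q=1-e^{-2\theta}$. By
concavity, $\cS(\cN\rho)$ is at least the average entropy obtained by
dephasing this random set of qubits. Dephase its members in increasing
order. Qubit $i$ then adds $D(\rho'\|\cE_i\rho')$, where $\rho'$ is the
state reached so far. By monotonicity of $D$, this amount is smallest
when all of the qubits $1,\dots,i-1$ have been dephased. These smallest
amounts sum to $\cS(\cE\rho)-\cS(\rho)=D(\rho\|\cE\rho)$, and so
\begin{equation}
 \cS(\cN\rho)-\cS(\rho)\ge q\,D(\rho\|\cE\rho).
 \label{eq:entropy}
\end{equation}
This is a standard type of inequality \cite{GaoRouze}, and it holds
equally with a reference system attached.

Let $\rho$ be the joint state of the memory and a reference qubit, and
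$\rho_{\rm m}$ that of the memory alone. The coherent information
$I=\cS(\rho_{\rm m})-\cS(\rho)$ cannot increase with time. After $\cE$
the memory is classical, so
$\cS(\cE\rho)\ge\cS(\cE\rho_{\rm m})\ge\cS(\rho_{\rm m})$, that is,
$D(\rho\|\cE\rho)\ge I$. We may assume that $\rho$ has full rank, by
adding a vanishing multiple of the identity to the initial state.
Letting $\theta\to0$ in Eq.~(\ref{eq:entropy}), we see that $\cD$
produces entropy at a rate of at least $2I$. The same is true of $\cD$
conjugated by any unitary on the memory, because $I$ is invariant.

The average of these conjugates over the evolution under $H_{\rm gap}$
is the dissipator of Eq.~(\ref{eq:master}) with all rates set to one.
The actual dissipator is $\Gamma_J$ times this average, plus a
remainder with the nonnegative rates $\Gamma(\omega)-\Gamma_J$. These
rates are even in $\omega$, so the remainder preserves the identity and
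cannot lower the entropy. The Hamiltonian terms leave the entropy
unchanged. Thus $\cS(\rho(t))\ge2\Gamma_Jt\,I(t)$. Since also
$\cS(\rho)\le n\ln2-I$, we find
\begin{equation}
 I(t)\le\frac{n\ln2}{1+t/(RT_2^0)} .
\end{equation}
Decoding and twirling do not increase $I$, and they produce a state
with coherent information $\ln2+F\ln F+(1-F)\ln[(1-F)/3]$. This exceeds
$0.25$ for $F\ge0.9$, which proves Eq.~(\ref{eq:upper}).

%\subsection{Comparison with active error correction}

We turn to active error correction with the same $n$ qubits, under
white noise. Suppose that an arbitrary, perfect and instantaneous
unitary is applied after every interval $\Delta t$, and that no qubit
is reset. Each interval applies $\cN$ with a fixed
$\theta=\Gamma_0\Delta t$. This is the model in which the bound
$O(n^3)$ was proved \cite{BGH}. We show that the largest number $K$ of
rounds compatible with $F\ge0.9$ satisfies, for large $n$,
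\begin{equation}
 \frac{1}{C_\theta}\,\frac{n}{\ln n}\le K\le
 C_\theta\,\frac{n}{\ln n},
 \label{eq:active}
\end{equation}
where $C_\theta$ denotes constants that depend only on $\theta$.
Table~\ref{table} places this beside the other results.

\begin{table}[t]
\centering
\begin{tabular}{l|c}
\hline
Method & Order of $T/T_2^0$\\
\hline
Static, two qubits \cite{YY} & $R$\\
Static, $n$ qubits (this work) & $nR$, optimal\\
Periodic correction \cite{BGH} & between $n^{1-o(1)}$ and $n^3$\\
Periodic correction (this work) & $n/\ln n$, optimal\\
\hline
\end{tabular}
\caption{Storage time without reset, with $R=1+(J\tau_0)^2$. The second
row requires $n\ge C_0R^2$. The last two rows refer to white noise
($R=1$) and a fixed interval between corrections.}
\label{table}
\end{table}

The lower bound follows by storing ancillas in $\ket0$, as in
Refs.~\cite{PKSC,BGH}. A phase-flip repetition code of length
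$\ell\le C_\theta\ln n$ fails with probability at most $n^{-2}$ per
interval. In each round we decode it, set the $\ell-1$ syndrome qubits
aside, and encode again with unused ancillas. This lasts for
$\lfloor n/\ell\rfloor$ rounds.

For the upper bound we need the inequality
\begin{equation}
 D(\cE\rho\|\cN\rho)\le C_\theta\,D(\rho\|\cE\rho),
 \label{eq:reverse}
\end{equation}
with a constant independent of $n$. It plays the part for dephasing
that reverse hypercontractivity \cite{Cubitt} plays for depolarizing
noise. Let $\cN_i$ be the factor of $\cN$ on qubit $i$. It suffices to
prove, for full-rank states of all $n$ qubits, that
\begin{equation}
 D(\cE_i\sigma\|\cN_i\rho)\le D(\sigma\|\rho)
 +C_\theta D(\sigma\|\cE_i\sigma).
 \label{eq:onesite}
\end{equation}
Indeed, start from $\sigma=\rho$ and apply this for $i=1,\dots,n$ in
turn. The added terms are entropy differences that sum to
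$C_\theta D(\rho\|\cE\rho)$. Lower semicontinuity and homogeneity of
$D$ extend the result to all positive $\rho$.

To prove Eq.~(\ref{eq:onesite}), let a prime denote conjugation by
$Z_i$. The path $\dot\rho_s=\rho_s'-\rho_s$ leads from $\rho$ to
$\cN_i\rho$ as $s$ runs from $0$ to $\theta$. We move $\sigma$ along a
path $\dot\sigma_s=\xi_s'-\xi_s$, with $\xi_s\ge0$ to be chosen. Let
$\partial D(A,B)$ be the derivative of $D$ at $(\sigma_s,\rho_s)$ in
the direction $(A,B)$. Joint convexity and homogeneity of $D$ imply
$\partial D(\xi_s',\rho_s')\le D(\xi_s'\|\rho_s')=D(\xi_s\|\rho_s)$.
Direct differentiation gives
$\partial D(\xi_s,\rho_s)=D(\xi_s\|\rho_s)-D(\xi_s\|\sigma_s)$. On
subtracting, we have
\begin{equation}
 \frac{\rm d}{{\rm d}s}D(\sigma_s\|\rho_s)\le D(\xi_s\|\sigma_s).
 \label{eq:cost}
\end{equation}

Split $\sqrt\sigma=f+o$ into parts even and odd under the prime. The
even part of $\sigma$ is $\sigma_{\rm e}=f^2+o^2=\cE_i\sigma$, and its
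odd part is $\sigma_{\rm o}=fo+of$. We choose
\begin{equation*}
 \xi_s=\begin{cases}\sigma_s,& s\le\theta/2,\\
 (f+\beta o)^2,& s>\theta/2,\end{cases}
 \qquad\beta=e^{-\theta}/\theta .
\end{equation*}
Then $\sigma_s=\sigma_{\rm e}+\alpha_s\sigma_{\rm o}$. In the first
half $\alpha_s=e^{-2s}$, and the right side of Eq.~(\ref{eq:cost})
vanishes. In the second half $\alpha_s$ falls linearly from
$e^{-\theta}$ to zero, so the path ends at $\cE_i\sigma$. There
\begin{align}
 \sigma_s&\ge(1-e^{-\theta})\sigma_{\rm e},\nonumber\\
 \xi_s-\sigma_s&=(\beta-\alpha_s)\sigma_{\rm o}+(\beta^2-1)o^2 .
 \label{eq:path}
\end{align}
Following Ref.~\cite{GaoRouze}, we estimate $D$ by the norm
\begin{equation*}
 \|A\|_B^2=\int_0^\infty\Tr\big[A(B+z)^{-1}A(B+z)^{-1}\big]{\rm d}z .
\end{equation*}
If $B\ge cB_1$ with $c>0$, then $\|A\|_B^2\le\|A\|_{B_1}^2/c$. Taylor's
formula reads
\begin{equation*}
 D(B+A\|B)=\int_0^1(1-r)\|A\|_{B+rA}^2\,{\rm d}r .
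\end{equation*}
Since $B+rA\ge(1-r)B$ whenever $B+A\ge0$, it gives
$D(\xi_s\|\sigma_s)\le\|\xi_s-\sigma_s\|_{\sigma_s}^2$. Since
$\sigma_{\rm e}+r\sigma_{\rm o}\le2\sigma_{\rm e}$, it also gives
$\|\sigma_{\rm o}\|_{\sigma_{\rm e}}^2\le4D(\sigma\|\sigma_{\rm e})$.
Finally, $o^2\le\sigma_{\rm e}$, and $o$ is the odd part of
$\sqrt\sigma-\sqrt{\sigma_{\rm e}}$, so that
\begin{equation*}
 \|o^2\|_{\sigma_{\rm e}}^2\le\Tr\,o^2
 \le\Tr(\sqrt\sigma-\sqrt{\sigma_{\rm e}})^2
 \le D(\sigma\|\sigma_{\rm e}).
\end{equation*}
The last step is Klein's inequality. With Eq.~(\ref{eq:path}), these
bounds show that
$D(\xi_s\|\sigma_s)\le C_\theta D(\sigma\|\sigma_{\rm e})$. Integration
of Eq.~(\ref{eq:cost}) proves Eq.~(\ref{eq:onesite}).

We now follow the image $M$ of a logical Pauli matrix under the
evolution up to the start of interval $j$. As was done for depolarizing
noise in Ref.~\cite{Baumann}, we split it into positive and negative
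parts, $M=M_+-M_-$. The number $d_j=\Tr M_\pm\le1$ does not increase
with $j$. If the final fidelity is at least $0.9$, then
$d_j\ge2F-1\ge0.8$ throughout.

Applying $\cE$ at this point would amount to a measurement of the
logical qubit, with elements $r_0+\mathbf r\cdot(X,Y,Z)$ such that
$|\mathbf r|\le r_0$ and $\sum r_0=1$. For the logical matrices $X$ and
$Z$, the quantity $\frac12\|\cE M\|_1$ equals $\sum|r_x|$ and
$\sum|r_z|$, respectively. One of these two is at most $1/\sqrt2$. We
fix a logical matrix for which this happens in $K'\ge K/2$ of the
intervals, and call those intervals marked.

Let $P$ project onto the positive part of $\cN M$, and put
$P^\perp=1-P$. The loss in interval $j$ is
\begin{equation}
 \eta_j=d_j-d_{j+1}=\Tr\,P^\perp\cN M_++\Tr\,P\cN M_- ,
\end{equation}
and $\sum_j\eta_j\le1$. The same expression with $\cE$ in place of
$\cN$ equals $\delta_j=d_j-\Tr\,P\cE M$. In a marked interval
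$\delta_j\ge0.8-1/\sqrt2>0.09$. Monotonicity of $D$ then gives
\begin{align}
 \sum_\pm D(\cE M_\pm\|\cN M_\pm)
 &\ge\delta_j\ln(\delta_j/\eta_j)-\delta_j\nonumber\\
 &\ge0.09\ln(1/\eta_j)-1 .
 \label{eq:marked}
\end{align}
Let $s_j=\sum_\pm[\cS(\cN M_\pm)-\cS(M_\pm)]\ge0$. By
Eqs.~(\ref{eq:reverse}) and (\ref{eq:entropy}), the left side of
Eq.~(\ref{eq:marked}) is at most $C_\theta s_j$. Summing over the
marked intervals and using the concavity of the logarithm, we obtain
\begin{equation}
 K'(0.09\ln K'-1)\le C_\theta\sum_js_j .
 \label{eq:need}
\end{equation}

On the other hand, the $s_j$ draw on a limited store of entropy.
Deleting the blocks of $\cN M_\pm$ that connect $P$ with $P^\perp$ does
not lower the entropy. It leaves $(\cN M)_\pm+B$, where
\begin{equation*}
 B=P^\perp(\cN M_+)P^\perp+P(\cN M_-)P,\qquad\Tr B=\eta_j .
\end{equation*}
Because $\cS$ is subadditive on positive operators,
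\begin{equation}
 \cS(\cN M_\pm)\le\cS\big((\cN M)_\pm\big)+\eta_j\ln(2^n/\eta_j).
\end{equation}
Up to a unitary, $(\cN M)_\pm$ are the operators $M_\pm$ of the next
interval, and their entropies lie between $0$ and $n\ln2+1$. The sum
over $j$ therefore telescopes to
\begin{equation}
 \sum_js_j\le4n\ln2+2\ln K+4 .
\end{equation}
Together with Eq.~(\ref{eq:need}), this gives $K\ln K\le C_\theta n$
and proves Eq.~(\ref{eq:active}).

%\subsection{Encoding and decoding}

The static memory, by contrast, is operated on only when it is written
and when it is read. Writing prepares a superposition of the two states
(\ref{eq:code}), both of which lie in the $(N+1)$-dimensional symmetric
subspace. Reading is the usual majority decoding. A string $\mathbf s$
of eigenvalues of the $X_i$, with majority sign $m$, is mapped
unitarily to $\ket{m}\otimes\ket{m\mathbf s}$. The second factor is
discarded together with $u$ and $v$. On the first factor $\bar X$ and
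$\bar Z$ act as Pauli matrices, so this is the qubit whose fidelity was
bounded in Eq.~(\ref{eq:theta}). Both operators commute with
$H_{\rm gap}$. The decoder therefore needs to know neither the storage
time nor how many spins have been used.

%\section{Discussion and conclusion}

In summary, static two-body couplings raise the enhancement of $T_2$
from $1+(J\tau_0)^2$ to the order of $n[1+(J\tau_0)^2]$, and no
Hamiltonian with the same error cost can do better within
Eq.~(\ref{eq:master}). The two factors have different origins. The gap
slows the production of entropy, while the polarized spins absorb what
is still produced. Error correction at a fixed interval has the same
store of polarized spins, but it must spend an entropy of order
$\ln K$ per round in order to last for $K$ rounds.

These results fix the scaling and do not yet describe a practical
device. We have assumed independent fields, infinite $T_1$, exact
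couplings, and ideal writing and reading. The constants and exponents
have not been optimized. In particular, the couplings in $H_{\rm w}$
exceed $1/T_2^0$ by a large fixed power of $n$. For $\tau_0>0$, the
noise must be weak enough that these couplings remain slow on the scale
of $\tau_0$. It is open whether linear growth can be kept with
couplings of order $1/T_2^0$, or with couplings between near neighbors
only, and whether the condition $n\ge C_0R^2$ can be removed.

\begin{thebibliography}{99}

\bibitem{Shor} P. W. Shor, Phys. Rev. A {\bf 52}, R2493 (1995).

\bibitem{DFS} P. Zanardi and M. Rasetti, Phys. Rev. Lett. {\bf 79},
3306 (1997); D. A. Lidar, I. L. Chuang, and K. B. Whaley, Phys. Rev.
Lett. {\bf 81}, 2594 (1998).

\bibitem{Barnes} J. P. Barnes and W. S. Warren, Phys. Rev. Lett.
{\bf 85}, 856 (2000).

\bibitem{Bacon} D. Bacon, K. R. Brown, and K. B. Whaley, Phys. Rev.
Lett. {\bf 87}, 247902 (2001).

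\bibitem{YY} F. Yamaguchi and Y. Yamamoto, {\em A naturally error
suppressing quantum memory}, arXiv preprint (March 2006).

\bibitem{JFS} S. P. Jordan, E. Farhi, and P. W. Shor, Phys. Rev. A
{\bf 74}, 052322 (2006).

\bibitem{BFZ} A. D. Bookatz, E. Farhi, and L. Zhou, Phys. Rev. A
{\bf 92}, 022317 (2015).

\bibitem{Marvian} I. Marvian, arXiv:1602.03251.

\bibitem{Rey} A. M. Rey, L. Jiang, M. Fleischhauer, E. Demler, and
M. D. Lukin, arXiv:cond-mat/0703108 and arXiv:0706.3378.

\bibitem{Kurucz} Z. Kurucz {\em et al.}, arXiv:0902.4566.

\bibitem{Fukumori} R. Fukumori, C. Luo, A. Tiranov, K. Waszkowska,
P. Goldner, and A. Faraon, arXiv:2604.26909.

\bibitem{ABIN} D. Aharonov, M. Ben-Or, R. Impagliazzo, and N. Nisan,
arXiv:quant-ph/9611028.

\bibitem{PKSC} F. Pastawski, A. Kay, N. Schuch, and I. Cirac, Phys.
Rev. Lett. {\bf 103}, 080501 (2009), arXiv:0904.4861.

\bibitem{BGH} M. Ben-Or, D. Gottesman, and A. Hassidim,
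arXiv:1301.1995.

\bibitem{Fawzi} O. Fawzi, A. M\"uller-Hermes, and A. Shayeghi,
arXiv:2202.00119.

\bibitem{Bharti} K. Bharti, T. Haug, and A. Tanggara,
arXiv:2608.26272.

\bibitem{Baumann} M. Baumann, J. Stein, and C. Linnhoff-Popien,
arXiv:2610.26228.

\bibitem{Davies} E. B. Davies, Commun. Math. Phys. {\bf 39}, 91 (1974).

\bibitem{Avron} J. E. Avron, O. Kenneth, A. Retzker, and M. Shalyt,
arXiv:1412.2709.

\bibitem{gadgets} J. Kempe, A. Kitaev, and O. Regev, SIAM J. Comput.
{\bf 35}, 1070 (2006); R. Oliveira and B. M. Terhal, Quantum Inf.
Comput. {\bf 8}, 900 (2008).

\bibitem{Qin} W. Qin, A. Miranowicz, H. Jing, and F. Nori,
arXiv:2101.03662.

\bibitem{Mok} W.-K. Mok, L.-C. Kwek, and S. Touzard, arXiv:2403.16491.

\bibitem{Mirrahimi} M. Mirrahimi {\em et al.}, New J. Phys. {\bf 16},
045014 (2014).

\bibitem{Calogero} F. Calogero, J. Math. Phys. {\bf 10}, 2191 (1969).

\bibitem{GaoRouze} L. Gao and C. Rouz\'e, Arch. Ration. Mech. Anal.
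{\bf 245}, 183 (2022).

\bibitem{Cubitt} T. Cubitt, M. Kastoryano, A. Montanaro, and K. Temme,
J. Math. Phys. {\bf 56}, 102204 (2015).

\end{thebibliography}

\end{document}
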